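\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
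\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gl}{\mathrm{gl}}

\title{\textbf{\large A Short Proof of the Urbanik--Yang Lifting Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urbanik and Yang showed that, in an arithmetic family with large monodromy and sufficiently large period image, all line bundles on the positive characteristic fibres outside a proper closed subscheme lift to characteristic zero. We give a short proof of this theorem, and of their structure theorem for the relative Picard scheme. It uses no Ax--Schanuel theorem, no jet spaces and no crystalline cohomology. The exceptional subscheme is obtained by iterating one rank condition on tangent spaces.
\end{abstract}

\tableofcontents

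\section{Introduction}

\subsection{Main Results}

A K3 surface in characteristic $p$ can be lifted to characteristic $0$ together with any given line bundle, by a theorem of Deligne \cite{De81}. Urbanik and Yang \cite{UY} found a generic version of this for families with arbitrary $h^{0,2}$. The purpose of this paper is to prove their result by elementary means.

Fix a number field $L\subseteq\IC$ and an integer $N>0$, and put $R=\sO_L[1/N]$. Let $\sS$ be a smooth quasi-projective $R$-scheme with $\sS_\IC$ connected. Let $f:\sX\to\sS$ be a polarized smooth projective morphism whose fibres are geometrically connected. Write $h$ for the Hodge number $h^{0,2}$ of the complex fibres.

\begin{theorem}[Urbanik--Yang]\label{main1}
Assume that $f_\IC$ has large monodromy and sufficiently large period image. There is a closed subscheme $\sE\subsetneq\sS$ with the following property. Let $k$ be an algebraically closed field of characteristic $p>0$, let $s\in\sS(k)\smallsetminus\sE(k)$, and let $\xi\in\Pic(\sX_s)$. Then there are a finite extension $K$ of $W(k)[1/p]$, a point $\tilde s\in\sS(\sO_K)$ lifting $s$, and a line bundle on $\sX_{\tilde s}$ restricting to $\xi$.
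\end{theorem}

The hypotheses are those of \cite{UY}.

\begin{definition}\label{hyp}
For $s\in\sS(\IC)$, let $\mathrm T^2(\sX_s)\subseteq H^2(\sX_s,\IQ)$ be the orthogonal complement of the rational $(1,1)$-classes, for the pairing defined by the polarization.
\begin{itemize}
\item \emph{Large monodromy} means that, at some $s$ off the Noether--Lefschetz locus, the Zariski closure of the monodromy group on $H^2(\sX_s,\IQ)$ has identity component $\SO(\mathrm T^2(\sX_s))$.
\item \emph{Sufficiently large period image} means that the Kodaira--Spencer map
\[T_s\sS_\IC\to\Hom\big(H^1(\Omega^1_{\sX_s}),H^2(\sO_{\sX_s})\big)\]
has rank at least $h$ at some $s$, and hence at a general $s$.
\end{itemize}
\end{definition}

We also obtain the second main theorem of \cite{UY}. Let $\sP$ be the relative Picard scheme of $f$. The \emph{components of the arithmetic Noether--Lefschetz locus} are the reduced closures of the images in $\sS$ of those irreducible components of $\sP$ that do not dominate $\sS$.

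\begin{theorem}[Urbanik--Yang]\label{main2}
Under the same hypotheses, $\sE$ can be chosen so that the following hold over $\sS\smallsetminus\sE$. The scheme $\sP$ is syntomic over $R$, and each component of the arithmetic Noether--Lefschetz locus is flat over $R$ and has codimension exactly $h$.
\end{theorem}

\subsection{Applications}

In \cite{UY}, Theorem~\ref{main1} is applied to surfaces of degree at least $5$ in $\mathbb P^3$ and to elliptic surfaces over $\mathbb P^1$. For surfaces in $\mathbb P^3$, the complex fibre of Theorem~\ref{main2} contains the theorem of Baldi, Klingler and Ullmo \cite{BKU2} that the Noether--Lefschetz components of codimension less than $h$ are not Zariski dense, which answered a question of Voisin. The argument below therefore frees these results from Ax--Schanuel too. We do not revisit the further study in \cite{UY} of what happens on $\sE$ when $h=2$.

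\subsection{Methods}

We keep the outer strategy of \cite{UY}, which goes back to Deligne. The deformations of a line bundle are cut out by $h$ equations. So a bundle that does not lift must deform in characteristic $p$ along a locus of codimension less than $h$. One has to show that such loci, for all $p$ together, are not Zariski dense in $\sS$.

The proof in \cite{UY} constructs the local deformation spaces using crystalline Chern classes. It detects the large ones with the period maps on jet spaces of \cite{Ur}. It then bounds them as in \cite{BKU1}, through the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT} and the theory of weakly special subvarieties. The sequel \cite{UY2} also combines jets with geometric Zilber--Pink. Over $\IC$, Baldi and Urbanik \cite{BU} avoid o-minimality by using the differential Ax--Schanuel theorem of \cite{BCFN}. Our proof replaces this apparatus by three observations.

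\begin{enumerate}[(1)]
\item One can count equations and dimensions on $\sP$ itself. Its image in $\sS$ is never needed as a formal scheme, and this removes the crystalline theory.
\item The de Rham Chern class maps smooth subvarieties of $\sP$ horizontally into the total space of a Hodge bundle. In that total space, keep the points where the horizontal tangent space is too large, pass to the reduced subscheme, and repeat. This stops by Noetherianity, and $\sE$ is the closure of the image of what is left. Only first derivatives are used, so the construction works in every characteristic.
\item To see that $\sE\neq\sS$, we develop a section of a flat bundle into a single fibre $V$. The infinitesimal symmetries of its image form a monodromy-invariant subspace of $\so(V)$, which must be everything or zero. In the first case linear algebra gives the expected codimension. In the second, the fibres of the developing map are algebraic and have trivial monodromy, so the Hodge structure is constant along them.
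\end{enumerate}

The only global Hodge-theoretic input is the theorem of the fixed part.

Several ideas are borrowed. The reduction to a class that is primitive modulo $p$, and the use of Noetherianity to pass from $\IC$ to all primes at once, come from \cite{UY,Ur}. Lemma~\ref{local} is Deligne's argument \cite[\S1]{De81} applied to $\sP$. Lemma~\ref{chern} is due to Deligne and Ogus \cite[Cor.~1.4]{Og}. For Hodge loci viewed as leaves of the Gauss--Manin foliation, see Movasati \cite{Mo}. Step (3), Proposition~\ref{dichotomy}, is a statement of Ax--Schanuel type, which we prove from scratch. Its closest relative is \cite[Thm~A]{BCFN}, from which we take the idea of working on the frame bundle. Playing a stabilizer against the monodromy group is also a feature of \cite{BT}. Cutting out the orbits of local symmetries by Taylor coefficients is Cartan's method of equivalence, as used by Gromov \cite{Gr}.

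\subsection{Notations and Conventions}

Picard groups are written additively, and $c_1$ is the de Rham Chern class. The letter $k$ denotes an algebraically closed field. A point of $\sP(k)$ is written $(s,\xi)$, with $\xi\in\Pic(\sX_s)$. For an $R$-scheme $A$ and $a\in A(k)$, we write $T_aA$ for the Zariski tangent space of $A_k$ at $a$, whether or not $A_k$ is reduced.

\section{Deformation Theory}

\subsection{Generalities on Picard Schemes}

Let $X\to S$ be smooth and projective with geometrically connected fibres and a section, where $S$ is Noetherian. We use the following standard facts (\cite[\S\S9.4--9.6]{Kl}, \cite[Exp.~XIII]{SGA6}).

\begin{enumerate}[(P1)]
\item The functor $S'\mapsto\Pic(X_{S'})/\Pic(S')$ is represented by a group scheme $\sP$, locally of finite type over $S$. The tangent spaces of a geometric fibre $\sP_s$ have dimension $h^1(\sO_{X_s})$, and $\sP_s$ is smooth in characteristic $0$.
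\item The numerically trivial bundles form an open and closed subgroup scheme $\sP^\tau$ of finite type over $S$. For a geometric point $s$, the group $\Pic(X_s)/\Pic^\tau(X_s)$ is free of finite rank.
\item Let $(A,\fm)$ be a Noetherian local ring over $S$ with closed point $s$, and let $I\subseteq\fm$ be an ideal with $\fm I=0$. A line bundle on $X_{A/I}$ extends to $X_A$ if and only if its obstruction class in $H^2(\sO_{X_s})\otimes I$ vanishes. This class is additive in the bundle and functorial in $(A,I)$.
\end{enumerate}

\begin{lemma}\label{chern}
Let $X$ be a smooth projective variety over $k$, of characteristic $p>0$, whose Hodge--de Rham spectral sequence degenerates at $E_1$. If $c_1(\xi)=0$ in $H^2_\dR(X/k)$, then $\xi\in p\Pic(X)$.
\end{lemma}

\begin{proof}
By degeneration, global $1$-forms are closed and $\mathbb H^2(\Omega^{\ge1}_X)\to H^2_\dR(X/k)$ is injective. So if $(g_{ij})$ is a cocycle for $\xi$ on an affine cover, then $d\log g_{ij}=\omega_j-\omega_i$ with the $\omega_i$ closed.

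The Cartier operator $C$ fixes a closed form exactly when that form is Zariski locally $d\log$ of a unit \cite[0.2.1]{Il}. Hence the forms $(C-1)\omega_i$ glue to a global form. As $C$ is $p^{-1}$-linear and $k$ is algebraically closed, $C-1$ is surjective on the finite-dimensional space $H^0(\Omega^1_X)$. After subtracting a global form from all the $\omega_i$ and refining the cover, we thus have $\omega_i=d\log u_i$. The units $g_{ij}u_i/u_j$ have zero differential, so they have unique $p$-th roots. These roots form a cocycle for a $p$-th root of $\xi$.
\end{proof}

\subsection{Local Deformation Spaces}

\begin{lemma}\label{local}
Let $k$ have characteristic $p>0$, and suppose that $S$ is smooth of relative dimension $n$ over $W=W(k)$. Let $x=(s,\xi)\in\sP(k)$, and put $q=h^1(\sO_{X_s})$ and $h=h^2(\sO_{X_s})$. Suppose that $\dim_x\sP_k\le n+q-h$. Then equality holds, and $B=\hat\sO_{\sP,x}$ is flat over $W$ with $B/pB$ a complete intersection. Moreover $x$ lifts to $\sP(\sO_K)$ for some finite extension $K$ of $W[1/p]$.
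\end{lemma}

\begin{proof}
Lifting a basis of the cotangent space of $\sP_s$ at $x$, write $B=A/J$ with $A=\hat\sO_{S,s}[\![u_1,\dots,u_q]\!]$. Let $\fm$ be the maximal ideal of $A$. The obstruction to extending the universal bundle from $B$ to $A/\fm J$ has $h$ coordinates in $J/\fm J$. Lift them to $f_1,\dots,f_h\in J$, and put $J'=\fm J+(f_1,\dots,f_h)$.

By (P3) the bundle extends over $A/J'$. This gives a section $\sigma$, over $S$, of the projection $A/J'\to B$. The projection is bijective on cotangent spaces relative to $S$. Hence so is $\sigma$, and $\sigma$ is surjective. Therefore $J'=J$, and $J=(f_1,\dots,f_h)$ by Nakayama's lemma.

The ring $A$ is regular of dimension $n+q+1$, and $A/(f_1,\dots,f_h,p)$ has dimension at most $n+q-h$. So $f_1,\dots,f_h,p$ is a regular sequence, which proves all but the last assertion. Finally, divide $B$ by lifts of a system of parameters of $B/pB$. Since $\dim B=\dim B/pB+1$, the quotient has dimension at least $1$. It is also finite over $W$, so it admits a local map to some $\sO_K$.
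\end{proof}

\section{Frames and Developing Maps}

\subsection{A Dichotomy for Sections of a Flat Bundle}

Let $A$ be a smooth connected complex variety. Let $\sV$ be an algebraic vector bundle on $A$ with an integrable algebraic connection $\nabla$ and a flat nondegenerate symmetric form.

\begin{proposition}\label{dichotomy}
Suppose that $\sV$ has rank at least $5$, and that the Zariski closure of its monodromy group contains the special orthogonal group. Let $v$ be a nowhere vanishing algebraic section such that $\nabla v:TA\to\sV$ has constant rank $r$. Then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item For every $a\in A$, the image of $(\nabla v)_a$ contains the hyperplane $v(a)^\perp$.
\item For every $a\in A$, there are a smooth connected variety $B$, a morphism $\beta:B\to A$ and a point $b$ over $a$, such that $\beta^*\sV$ has trivial monodromy and $d\beta(T_bB)=\ker(\nabla v)_a$.
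\end{enumerate}
\end{proposition}

\subsection{Proof of the Dichotomy}

Fix $a\in A$ and put $V=\sV_a$. On the universal cover $\tilde A$, parallel transport turns $v$ into a holomorphic map $\phi:\tilde A\to V$. It is equivariant for the monodromy, and its differential is $\nabla v$. Put
\[
\mathfrak s=\{\nu\in\so(V):\ \nu\,\phi(z)\in\im d\phi_z\ \text{ for all }z\in\tilde A\}.
\]
This linear subspace is stable under conjugation by the monodromy group, hence by $\SO(V)$. Since $\so(V)$ is simple, $\mathfrak s$ is either $\so(V)$ or $0$. In the first case (a) holds, because $\so(V)\,w=w^\perp$ for every $w\ne0$.

Assume from now on that $\mathfrak s=0$. We prove (b) at $a$. By the constant rank theorem, $\phi$ maps a small neighbourhood $U$ of $a$ submersively onto an $r$-dimensional submanifold $M\subseteq V$. The fibre $\Sigma\subseteq U$ through $a$ is a manifold with tangent space $\ker(\nabla v)_a$. The condition defining $\mathfrak s$ is the vanishing of a holomorphic section of the vector bundle $\operatorname{coker}d\phi$ on the connected manifold $\tilde A$. So the identity theorem gives:
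\begin{equation}\label{rigid}
\text{no nonzero $\nu\in\so(V)$ is tangent to $M$ along a neighbourhood of $\phi(a)$.}
\end{equation}
We shall take for $B$ the space of frames in which the germ of $M$ looks the same as it does at $a$.

\medskip\noindent\textbf{Step 1: Frames.}
Let $Q$ be the smooth algebraic variety of pairs $(z,e)$, where $z\in A$ and $e:\sV_z\to V$ is an isometry. It carries the algebraic map
\[\Phi:Q\to V,\qquad (z,e)\mapsto e(v(z)).\]
Parallel transport identifies $Q|_U$ with $U\times\mathrm O(V)$, and then $\Phi(z,g)=g\phi(z)$. Put $b=(a,1)$. Call a tangent vector to $Q$ horizontal if it kills $\nabla e$. The horizontal vectors form an algebraic subbundle of $TQ$, which over $U$ is given by $dg=0$.

Choose a linear map $w=(w_1,\dots,w_r):V\to\IC^r$ that is bijective on $T_{\phi(a)}M$. Then $d(w\circ\Phi)$ maps the horizontal space at $b$ onto $\IC^r$. So on a Zariski neighbourhood $Q^\circ$ of $b$ there are horizontal algebraic vector fields $D_1,\dots,D_r$ with $D_i(w_j\circ\Phi)=\delta_{ij}$. For $\alpha\in\mathbb N^r$, the derivative $D^\alpha\Phi=D_1^{\alpha_1}\cdots D_r^{\alpha_r}\Phi$ is an algebraic map $Q^\circ\to V$. Let $B\subseteq Q^\circ$ be the closed subscheme defined by the equations
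\[
D^\alpha\Phi=(D^\alpha\Phi)(b)\qquad(\alpha\in\mathbb N^r).
\]

\noindent\textbf{Step 2: Taylor coefficients.}
For $(z,g)$ near $b$ and $y\in\IC^r$ small, let $\Psi(z,g,y)$ be the unique point of $gM$ near $\phi(a)$ at which $w$ takes the value $w(\Phi(z,g))+y$. By the implicit function theorem, $\Psi$ is a holomorphic function of $g$ and $w(\Phi(z,g))+y$. Hence $D_i\Psi=\partial\Psi/\partial y_i$. Also $\Psi(z,g,0)=\Phi(z,g)$, and therefore
\begin{equation}\label{taylor}
\Psi(z,g,y)=\sum_\alpha (D^\alpha\Phi)(z,g)\,\frac{y^\alpha}{\alpha!}.
\end{equation}
For $z\in\Sigma$ we have $\Psi(z,1,y)=\Psi(a,1,y)$. So $B$ contains $\Sigma\times\{1\}$ near $b$.

\medskip\noindent\textbf{Step 3: The tangent space of $B$.}
Let $(\theta,\nu)\in T_aA\oplus\so(V)$ be a Zariski tangent vector to $B$ at $b$. It kills every $D^\alpha\Phi$. By \eqref{taylor}, it kills $\Psi(\cdot,\cdot,y)$ for every small $y$. Now $g^{-1}\Psi(z,g,y)$ always lies in $M$. Differentiating it along $(\theta,\nu)$ shows that $-\nu\,\Psi(a,1,y)$ is tangent to $M$ at $\Psi(a,1,y)$. These points fill a neighbourhood of $\phi(a)$ in $M$, so $\nu=0$ by \eqref{rigid}. The equation with $\alpha=0$ then gives $d\phi_a(\theta)=0$.

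Thus $B$ contains the manifold $\Sigma\times\{1\}$ near $b$ and has the same tangent space at $b$. So $B$ is smooth at $b$ and coincides with $\Sigma\times\{1\}$ near $b$. Replace $B$ by a smooth connected Zariski neighbourhood of $b$, and let $\beta:B\to A$ be the projection. The tautological trivialization $e$ of $\beta^*\sV$ is flat near $b$, hence on all of $B$. This proves (b). \qed

\section{Proofs of Theorems}

\subsection{General Setup}\label{setup}

The scheme $\sS$ is integral. In proving either theorem we may increase $N$, and we may replace $\sS$ by any integral scheme that is \'etale and of finite type over it. Indeed, the image of such a scheme is open, its geometric points lift, and lifts to $\sO_K$ push forward. The assertions of Theorem~\ref{main2} are \'etale local. (It will not matter that $\sS_\IC$ may become disconnected.) So we may assume the following.

\begin{enumerate}[(i)]
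\item The ring $R$ is \'etale over $\IZ$, the scheme $\sS$ is affine of relative dimension $n$ over $R$, and $f$ has a section.
\item The sheaves $R^jf_*\Omega^i_{\sX/\sS}$ are locally free and the Hodge--de Rham spectral sequence degenerates at $E_1$, compatibly with all base changes. Put $q=h^{0,1}$.
\item The scheme $\sP^\tau$ is smooth over $\sS$.
\end{enumerate}
Here (ii) and (iii) hold at the generic point, which has characteristic $0$, and spread out. For (iii) we use that $\sP^\tau$ is of finite type.

If $h=0$, then $\sP\to\sS$ is smooth by (P3), and both theorems follow. So let $h\geq1$. The fibres then have dimension $d\ge2$, and the polarization $\xi_0$ defines an integral pairing $\xi\cdot\zeta=(\xi.\zeta.\xi_0^{d-2})$ on their Picard groups. It is nondegenerate on $\NS_\IQ$ by the Hodge index theorem. With $\bar\eta$ a geometric generic point of $\sS$, we may therefore also assume:

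\begin{enumerate}[(i),resume]
\item There are $\lambda_1,\dots,\lambda_\rho\in\Pic(\sX)$ forming a basis of $\NS(\sX_{\bar\eta})_\IQ$, and the integer $\delta=\det(\lambda_i\cdot\lambda_j)$ is invertible in $R$.
\end{enumerate}
Let $\Lambda$ be the group generated by the $\lambda_i$.

Let $\sH=R^2f_*\Omega^\bullet_{\sX/\sS}$, with its Hodge filtration $F^\bullet$ and Gauss--Manin connection $\nabla$. The relative Chern class of a line bundle lies in $F^1$. It is flat, since it comes from the de Rham cohomology of the total space \cite{KO}. On each geometric fibre, the pairing on $H^2_\dR$ defined by $\xi_0$ takes $(c_1(\xi),c_1(\zeta))$ to the image of $\xi\cdot\zeta$ in $k$. By (iv), the $c_1(\lambda_i)$ are thus independent in every fibre. Hence
\[\sT=\sH\big/\textstyle\bigoplus_i\sO_\sS\,c_1(\lambda_i)\]
is a filtered vector bundle with connection, and $\sT/F^1\sT$ is locally free of rank $h$. Write $t(\xi)\in F^1\sT_s$ for the image of $c_1(\xi)$.

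Over $\IC$ we identify $\sT$ with the orthogonal complement of the $c_1(\lambda_i)$. It is a polarized variation of Hodge structure of weight $2$, so $(F^1\sT)^\perp=F^2\sT$. Its fibres off the Noether--Lefschetz locus are the spaces $\mathrm T^2(\sX_s)\otimes\IC$. We need three facts about it.

\begin{enumerate}
\item[(M)] \emph{Let $A$ be a smooth connected complex variety dominating a component of $\sS_\IC$. Then the Zariski closure of the monodromy group of $\sT$ on $A$ contains the special orthogonal group.}

Indeed, $A$ dominates the original $\sS_\IC$, and a dominant morphism of smooth connected varieties has image of finite index on fundamental groups \cite[4.4.17]{De71}. So this follows from large monodromy.

\item[(K)] \emph{The map $\kappa_s:T_s\sS_\IC\to\Hom(F^1\sT_s,\sT_s/F^1\sT_s)$ induced by $\nabla$ has rank at least $h$ for $s$ in a dense Zariski open set.}

Indeed, by Griffiths' description of $\nabla$, it has the same kernel as the map in Definition~\ref{hyp}. Since each $\kappa_s(\theta)$ kills $F^2$, we get $F^1\sT\ne F^2\sT$. So $\sT$ has rank at least $2h+1$.

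\item[(F)] \emph{If $\sT$ has trivial monodromy on a smooth connected complex variety $B\to\sS_\IC$, then $F^1\sT$ is a flat subbundle over $B$.}

This follows from the theorem of the fixed part \cite[4.1.2]{De71}, which says that the Hodge components of a global flat section are flat.
\end{enumerate}

\subsection{Construction of the Exceptional Locus}

Let $\pi:Y\to\sS$ be the total space of $F^1\sT$ with the zero section removed. Let $v$ be the tautological section of $\pi^*\sT$. For a subscheme $A\subseteq Y$ and $a\in A(k)$, put
\[\Hor_a(A)=\ker\big(\nabla v:T_aA\to\sT_{\pi(a)}\big).\]
The map $\nabla v$ is injective on vectors tangent to the fibres of $\pi$. So $d\pi$ is injective on $\Hor_a(A)$.

\begin{proposition}\label{generic}
Let $A\subseteq Y_\IC$ be a smooth connected locally closed subvariety dominating a component of $\sS_\IC$. Then $\dim\Hor_a(A)\le n-h$ for some $a\in A$.
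\end{proposition}

\begin{proof}
Shrink $A$ so that $\nabla v$ has constant rank on it and $\kappa$ has rank at least $h$ on $\pi(A)$.

First let $h=1$. If $\dim\Hor_a(A)=n$, then the leaf of $\ker\nabla v$ through $a$ is the graph of a nonzero local flat section of $F^1\sT$. All analytic continuations of this section remain in $F^1\sT$. They span a nonzero proper monodromy-invariant subspace. This contradicts (M), since $\SO_m$ is irreducible on $\IC^m$ for $m\ge3$.

Now let $h\ge2$. Then $\sT$ has rank at least $5$, and Proposition~\ref{dichotomy} applies by (M).

Suppose that (a) holds. If $v$ took all its values in $F^2$, Griffiths transversality would put the image of $\nabla v$ inside $F^1$. This is impossible, as $F^1$ has codimension $h\geq 2$ and so contains no hyperplane. Choose $a$ with $v(a)\notin F^2=(F^1)^\perp$, and put $s=\pi(a)$. Then $v(a)^\perp+F^1\sT_s=\sT_s$, so $\nabla v$ maps $T_aA$ onto $\sT_s/F^1\sT_s$. But
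\[\nabla_\theta v\equiv\kappa_s(d\pi(\theta))\,(v(a))\pmod{F^1}.\]
Hence the linear map $\kappa_s(\cdot)(v(a)):T_s\sS_\IC\to\sT_s/F^1\sT_s$ is surjective. Its kernel has dimension $n-h$ and contains $d\pi(\Hor_a(A))$.

Suppose that (b) holds, and take any $a$. By (F), the subbundle $F^1\sT$ is flat over $B$. So $d\pi(\Hor_a(A))$ lies in $\ker\kappa_{\pi(a)}$, which has dimension at most $n-h$.
\end{proof}

For a closed subscheme $A\subseteq Y$, the space $\Hor_a(A)$ is dual to the fibre at $a$ of the coherent sheaf $\operatorname{coker}(\nabla v:\pi^*\sT^\vee|_A\to\Omega^1_{A/R})$. Its dimension is therefore upper semicontinuous. Define reduced closed subschemes of $Y$ by
\[
Y_0=Y,\qquad Y_{i+1}=\{a\in Y_i:\ \dim\Hor_a(Y_i)>n-h\}.
\]
As $Y$ is Noetherian, this descending chain stabilizes at some $Y_\infty$. We define $\sE$ to be the Zariski closure of $\pi(Y_\infty)$.

\begin{lemma}\label{proper}
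We have $\sE\neq\sS$.
\end{lemma}

\begin{proof}
Otherwise $Y_{\infty,\IC}$ dominates $\sS_\IC$. It is reduced, since $L$ has characteristic $0$. So it has a smooth connected open subset $A$ dominating a component of $\sS_\IC$. Because the chain has stabilized, $\dim\Hor_a(A)>n-h$ for all $a\in A$. This contradicts Proposition~\ref{generic}.
\end{proof}

\begin{example}
For a versal family of K3 surfaces with a polarization of degree invertible in $R$, we have $n=19$ and $h=1$, and Kodaira--Spencer is an isomorphism on the primitive part. So $Y_1$ is $F^2\sT$ minus its zero section, and $Y_2$ is empty. These two steps are the two cases $c_1(\xi)\notin F^2$ and $c_1(\xi)\in F^2$ in the analysis of Deligne and Ogus \cite{De81,Og}.
\end{example}

\subsection{The Primitive Case}

\begin{proposition}\label{bound}
Let $k$ have any characteristic, and let $x=(s,\xi)\in\sP(k)$ with $s\notin\sE$ and $t(\xi)\ne0$. Then $\dim_x\sP_k\le n+q-h$.
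\end{proposition}

\begin{proof}
Take any irreducible component of $\sP_k$ through $x$, with its reduced structure. The universal bundle defines a section $t$ of $F^1\sT$ over it, which is nonzero at $x$. So the component has a smooth dense open subset $Z$ that lies over $\sS\smallsetminus\sE$ and on which $t$ vanishes nowhere. View $t$ as a morphism $Z\to Y_k$. As Chern classes are flat, $t^*(\nabla v)=0$.

Suppose that $dt_z$ has rank greater than $n-h$ for every $z\in Z(k)$. If $t$ factors through $Y_i$, then $dt(T_zZ)\subseteq\Hor_{t(z)}(Y_i)$, so $t(z)\in Y_{i+1}$ for every $z$. Since $Z$ is reduced, $t$ then factors through $Y_{i+1}$. By induction it factors through $Y_\infty$, which is absurd because $Z$ lies over $\sS\smallsetminus\sE$.

So $dt_z$ has rank at most $n-h$ for some $z$. Its kernel is tangent to a fibre of $\sP\to\sS$, and so has dimension at most $q$ by (P1). Hence $\dim Z=\dim T_zZ\le n-h+q$.
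\end{proof}

It remains to reduce to this case. By Cramer's rule, for each $(s,\xi)$ there is a unique $\lambda\in\Lambda$ such that $\xi^\perp:=\delta\xi-\lambda$ pairs to zero with every $\lambda_i$. The map $\xi\mapsto\xi^\perp$ is additive and kills $\Lambda$. It defines a morphism $\sP\to\sP$, because intersection numbers are locally constant. Call $(s,\xi)$ \emph{global} if $\xi^\perp$ is numerically trivial. By (P2), the global pairs form an open and closed subscheme $\sP^{\gl}\subseteq\sP$.

\begin{lemma}\label{reduce}
\begin{enumerate}[\upshape(a)]
\item The scheme $\sP^{\gl}$ is smooth over $\sS$.
\item Let $(s,\xi)\in\sP(k)$ be a pair that is not global. In characteristic $0$, we have $t(\xi)\neq0$. In characteristic $p$, we can write $\xi=\lambda+p^e\xi'$ with $\lambda\in\Lambda$, $e\geq0$ and $t(\xi')\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A\to A/I$ be a small extension of Artin local rings over $\sS$, and let $\zeta\in\sP^{\gl}(A/I)$. The bundle $\zeta^\perp$ extends over $A$ by (iii), and so does every element of $\Lambda$. Thus $\delta$ kills the obstruction class of $\zeta$. As $\delta$ is invertible, $\zeta$ extends.

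(b) If $\zeta\in\Pic(\sX_s)$ has $t(\zeta)=0$, then $c_1(\zeta^\perp)$ lies in the span of the $c_1(\lambda_i)$ and is orthogonal to that span. So $c_1(\zeta^\perp)=0$ by (iv). In characteristic $0$ this makes $\zeta^\perp$ numerically trivial, which proves the first claim.

In characteristic $p$, it gives $\zeta^\perp\in p\Pic(\sX_s)$ by Lemma~\ref{chern}. Since $p\nmid\delta$, we conclude that
\begin{equation}\label{divide}
t(\zeta)=0\quad\Longrightarrow\quad\zeta\in\Lambda+p\Pic(\sX_s).
\end{equation}
If $\xi=\lambda+p^e\xi'$, then $\xi^\perp=p^e(\xi')^\perp$. But $\xi^\perp$ is nonzero in the finitely generated free group $\Pic(\sX_s)/\Pic^\tau(\sX_s)$. So there is such an expression with $e$ maximal, and for it $t(\xi')\ne0$ by \eqref{divide}.
\end{proof}

\subsection{Proofs of Main Theorems}

We use the subscheme $\sE$ constructed above, which is proper by Lemma~\ref{proper}. For $k$ of characteristic $p$, any map $R\to k$ lifts uniquely to $W=W(k)$ by (i). We apply Lemma~\ref{local} after base change along this lift.

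\begin{proof}[Proof of Theorem~\ref{main1}]
Let $(s,\xi)\in\sP(k)$ with $s\notin\sE$. If the pair is global, then $\sP$ is smooth over $R$ there by Lemma~\ref{reduce}(a), and the pair lifts to $W$.

Otherwise write $\xi=\lambda+p^e\xi'$ as in Lemma~\ref{reduce}(b). By Proposition~\ref{bound} and Lemma~\ref{local}, the pair $(s,\xi')$ lifts to a pair $(\tilde s,\tilde\xi')$ over some $\sO_K$. Then $\lambda+p^e\tilde\xi'$ is a line bundle on $\sX_{\tilde s}$ that restricts to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Restrict everything to $\sS\smallsetminus\sE$. By Lemma~\ref{reduce}(a), $\sP^{\gl}$ is smooth over $R$ and all its components dominate $\sS$. So we need only consider its open and closed complement $\sP'$.

Let $C$ be an irreducible component of $\sP'$, with generic point $\gamma$. By Theorem~\ref{main1}, every point of $\sP$ of positive characteristic is a specialization of a point of characteristic $0$. So $\gamma$ has characteristic $0$. By Lemma~\ref{reduce}(b) and Proposition~\ref{bound}, the generic fibre $C_L$ has dimension at most $n+q-h$. Every nonempty fibre of the dominant map $C\to\Spec R$ is equidimensional of dimension $\dim C_L$ \cite[Tag~0B2J]{Stacks}. Hence all fibres of $\sP'\to\Spec R$ have dimension at most $n+q-h$.

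Lemma~\ref{local} now applies at every closed point of $\sP'$. It shows that $\sP'$ is syntomic over $R$ of relative dimension $n+q-h$ at these points. The same then holds everywhere, since the condition is open and $\sP'$ is Jacobson. In particular $\dim C_L=n+q-h$.

Let $\zeta\in\sS$ be the image of $\gamma$. Then $\gamma$ is a generic point of the fibre $\sP_\zeta$, which is smooth of dimension $q$ by (P1). So the residue field of $\zeta$ has transcendence degree $n-h$ over $L$. The closure of $\zeta$ is therefore integral, flat over $R$, and of codimension $h$.
\end{proof}

\end{document}
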